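\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Ju{\mathcal J}
\newcommand\QS{\operatorname{QS}}
\newcommand\diam{\operatorname{diam}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Quasisymmetries of polynomial Julia sets]{Quasisymmetries of polynomial Julia sets\\ and Thompson-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyubich and Merenkov showed that every topologically extendable quasisymmetry of the basilica is a uniform limit, with controlled distortion, of elements of a finitely generated Thompson-like group. We prove an approximation theorem of this kind for all postcritically finite polynomials and all hyperbolic polynomials with connected Julia set, with or without extendability. The approximating group is built from finitely many local maps. It is finitely generated when the polynomial is hyperbolic and its critical values lie in periodic Fatou components, in particular for every hyperbolic component of the Mandelbrot set. Some such condition is needed: we construct a hyperbolic Julia set whose group of quasisymmetries has no finitely generated dense subgroup.
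\end{abstract}

\maketitle

\section{Introduction}

The quasisymmetries of a Julia set may form a finite group, as they do for postcritically finite Sierpi\'nski carpets \cite{BLM}, or a very large one. In the second case one would like a small combinatorial subgroup that approximates all of them. Lyubich and Merenkov \cite{LM} found such a subgroup for the basilica, the Julia set of $z^2-1$. This paper examines how far their theorem extends among polynomials.

We begin with the definitions needed for the statements. Let $\Ju$ be the Julia set of a polynomial $f$ of degree at least $2$, and let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $\xi$ between metric spaces is an \emph{$\eta$-quasisymmetry} if $d(x,y)\le s\,d(x,z)$ implies $d(\xi x,\xi y)\le\eta(s)\,d(\xi x,\xi z)$. Let $\QS(\Ju)$ be the group of all quasisymmetries of $\Ju$. Let $\QS^+(\Ju)$ be the subgroup of \emph{topologically extendable} ones, those that extend to orientation preserving homeomorphisms of $\C$. A subgroup $\Gamma$ of a group $G$ of quasisymmetries is \emph{quantitatively dense} if for each $\eta$ there is $\eta'$ such that every $\eta$-quasisymmetry in $G$ is a uniform limit of $\eta'$-quasisymmetries in $\Gamma$. The word \emph{piecewise} refers to a decomposition of $\Ju$ into finitely many continua with finite pairwise intersections.

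\begin{theorem}\label{T:main}
Let $f$ be a postcritically finite polynomial, or a hyperbolic polynomial with connected Julia set. Let $G$ be either $\QS(\Ju)$ or $\QS^+(\Ju)$. Then $G$ has a quantitatively dense subgroup $\Gamma$ with the following properties.

{\rm(i)} There is a finite set $\Phi$ of quasisymmetries between subcontinua of $\Ju$ such that each element of $\Gamma$ is piecewise a composition of members of $\Phi$ and their inverses.

{\rm(ii)} If $f$ is hyperbolic and all its critical values lie in periodic Fatou components, then $\Gamma$ is finitely generated.
\end{theorem}

\begin{corollary}
If $z^d+c$ is hyperbolic and its Julia set $\Ju$ is connected, then $\QS(\Ju)$ and $\QS^+(\Ju)$ have finitely generated quantitatively dense subgroups.
\end{corollary}

One might expect finite generation for all hyperbolic polynomials with connected Julia set. This is false, even if no control of distortion is required.

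\begin{theorem}\label{T:example}
There is a postcritically finite hyperbolic polynomial of degree $16$ such that no group of homeomorphisms of $\Ju$ containing $\QS^+(\Ju)$ has a finitely generated subgroup that is dense in the uniform topology.
\end{theorem}

The theorem of \cite{LM} concerns $f(z)=z^2-1$ and $G=\QS^+(\Ju)$, with the basilica Thompson group of \cite{BF1} as $\Gamma$. Its authors note that their method also covers the hyperbolic maps in the main molecule of the Mandelbrot set. Luo, Mj and Mukherjee \cite{LMM} have since shown that many other basilicas are quasiconformally equivalent to the standard one, so that the theorem transfers to them. Belk and Forrest \cite{BF3} constructed piecewise dynamical quasisymmetries of finitely ramified hyperbolic Julia sets, and embedded Thompson's group $F$ in $\QS(\Ju)$ for all connected hyperbolic quadratic Julia sets. The quasisymmetry groups of certain gaskets are described in \cite{LLMM}. On the topological side, Duchesne and Tarocchi \cite{DT} identified the homeomorphism groups of hyperbolic quadratic Julia sets. Density results without control of distortion are discussed in \cite{Ta}, which also records a question of Belk and Forrest: does the group of orientation preserving homeomorphisms always have a finitely generated dense subgroup? Theorem~\ref{T:example} gives a hyperbolic Julia set for which it does not.

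In general $\Phi$ cannot consist of branches of the maps $f^{-j}\circ f^i$. For $f(z)=(3z-z^3)/2$, every homeomorphism close to $z\mapsto-z$ exchanges the boundaries of two fixed Fatou components, which no piecewise dynamical map does. Thus quasisymmetries can identify dynamically unrelated parts of $\Ju$. Our main task, carried out in Sections~\ref{S:local} and~\ref{S:moves}, is to show that finitely many such identifications generate all the others. The proof does not give $\eta'$ explicitly. Nor do we determine exactly which polynomials outside (ii) admit a finitely generated dense subgroup.

Several ideas are borrowed. The last step, in which $\xi$ is replaced on each small tile by a map from a finite list, follows \cite{LM}. The tilings and the metric follow \cite{BF3}. The group $\Gamma$ is modeled on rearrangement groups \cite{BF2} and diagram groups \cite{GS}, and its finite generation on Brown's method \cite{Br}. Lemma~\ref{L:absorb} and the two steps in Lemma~\ref{L:good} adapt the absorption and condensation arguments of the theory of linear orders; see \cite{Ro}.

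\subsection{Notation and terminology}
A hyperbolic polynomial with connected Julia set is conjugate near that set, by a quasiconformal map of the plane, to a postcritically finite polynomial \cite{Mc}. The conjugacy respects the hypothesis in (ii). So from now on $f$ is postcritically finite. We use the standard theory of such polynomials and their Hubbard trees \cite{DH,Po}.

The set $\Ju$ is locally connected. The Jordan curves in it, called \emph{circles}, are the boundaries of the bounded Fatou components, and two circles share at most one point. The \emph{branches} at $x\in\Ju$ are the ends of $\Ju\setminus\{x\}$. Their number, the \emph{order} of $x$, is bounded.

A \emph{piece} is the closure $P\ne\Ju$ of a component of $\Ju\setminus\{x,y\}$, where $x=y$ is allowed. This component is the \emph{interior} of $P$, and the remaining points of $P$ are its \emph{terminals}. A piece is a \emph{limb} if it has one terminal, its \emph{root}, and a \emph{link} if it has two. A link is \emph{circular} if its terminals lie on one circle. A piece contains at most two branches at a terminal, and if there are two, they lie on a common circle.

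The \emph{hull} of a link $P$ is the union of the arcs in $P$ that join its terminals. The \emph{spine} consists of the terminals and the points that separate them in $P$. It is compact, and we order it from left to right. For $x<y$ in the spine, $P[x,y]$ is the union of the links in $P$ with terminals $x,y$. If $x$ and $y$ are consecutive, there are two such links; then $P[x,y]$ is a \emph{bead} and the two links are its \emph{sides}. Otherwise $P[x,y]$ is a link, called a \emph{sublink} of $P$, or a link \emph{along} $P$. Limbs that meet the hull only in their root are \emph{attached} to it. Those rooted on the spine are \emph{side limbs}.

A \emph{tiling} of $\Ju$, or of a piece, is given by a finite set of \emph{vertices}, including the terminals, that cuts it into pieces, the \emph{tiles}. Since no tile has three terminals, every tiling of a link has the following property.

\smallskip
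\noindent$(*)$ If a side limb has a vertex in its interior, its root is a vertex. If a side of a bead has a vertex in its interior, both ends of the bead are vertices.

\section{Standard tilings of the Julia set}\label{S:tiles}

\subsection{The metric}
Choose a finite forward invariant set of Julia points and centers of Fatou components. We require that it contain all critical points, and two boundary points of each Fatou component whose center it contains. Let $H$ be the regulated tree spanned by this set, and add the branch points of $H$ to the set. Let $E_0$ consist of the Julia points of the set, together with the points where $H$ meets the boundary of a component whose center is in the set.

Then $E_0$ is forward invariant and tiles $\Ju$. The sets $E_n=f^{-n}(E_0)$ define nested tilings with mesh tending to zero, and $f^n$ maps each tile of level $n$ homeomorphically onto a tile of level $0$. We call these tiles \emph{preliminary}. Let $n(x,y)$ be the largest level at which $x$ and $y$ lie in intersecting tiles, or $0$ if there is none.

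\begin{lemma}
There are $\lambda>1$ and a metric $d(x,y)\asymp\lambda^{-n(x,y)}$ on $\Ju$ that is quasisymmetrically equivalent to the Euclidean metric.
\end{lemma}

\begin{proof}
We check three properties of the Euclidean metric, proved in \cite{BF3} for hyperbolic maps.

(a) Intersecting tiles of equal or consecutive levels have comparable diameters.

(b) Going down a fixed number of levels at least halves the diameter.

(c) Disjoint tiles of one level are at distance at least a constant times their diameters.

There are $r>0$ and $D$ such that, for $z\in\Ju$, each component $W$ of $f^{-n}(B(z,2r))$ is a disc on which $f^n$ has degree at most $D$. We use the distortion estimate for maps of bounded degree; compare \cite{CJY}. For continua $X\subset X'$ in $W\cap f^{-n}(B(z,r))$, the ratio $\diam X/\diam X'$ is small if and only if the same ratio for the images is small, uniformly in $n$. Pulling back the tiles of a fixed high level $k$ gives (a) and (b). Suppose two tiles of level $n+k$ are relatively very close. Then a shortest segment between them has a tiny image under $f^n$. By local connectivity and compactness, this image lies in a disc about some $x\in\Ju$ that contains no postcritical point except possibly $x$, and inside which its two ends are joined to $x$ within the respective image tiles. Lifting the disc shows that the two tiles meet. This proves (c).

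It follows that $|x-y|$ is comparable to the diameter of any tile of level $n(x,y)$ containing $x$, and that $n(x,z)\ge\min\{n(x,y),n(y,z)\}-C$. Hence $\lambda^{-n(x,y)}$ is comparable to a metric if $\lambda$ is close to $1$ \cite[Proposition 14.5]{He}. By (a) and (b), the two metrics are quasisymmetrically equivalent.
\end{proof}

From now on we use $d$. It is doubling and of bounded turning. A branch of $f^{-j}\circ f^i$ from a tile of level $i$ to a tile of level $j$ multiplies distances by $\lambda^{i-j}$, up to a uniform factor. By \cite[Theorem 10.19]{He}, an embedding $k$ of a subcontinuum into $\Ju$ is quasisymmetric, quantitatively, as soon as
\begin{equation}\label{E:weak}
d(x,y)\le d(x,z)\quad\Longrightarrow\quad d(kx,ky)\le C\,d(kx,kz).
\end{equation}

If $\Ju$ is an arc or a Jordan curve, it is quasisymmetric to $[0,1]$ or to the unit circle \cite{TV}, and Theorem~\ref{T:main} is elementary. Given $\xi$, move the image of each dyadic point of level at most $n$, by at most a quarter of the smaller adjacent gap, to a dyadic point whose denominator is comparable to the reciprocal of that gap. The resulting intervals have finitely many shapes up to dyadic similarities. Interpolating by finitely many dyadic piecewise linear maps, we obtain uniformly quasisymmetric approximations in Thompson's group $F$ or $T$, extended by a reflection if necessary. \emph{We exclude these two cases from now on.}

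Then every arc in $\Ju$ contains a point of order at least $3$. Otherwise an open arc would be open in $\Ju$, so $\Ju$ would be a finite graph. That graph could have no point of order at least $3$, since all iterated preimages of such a point have order at least $3$.

\subsection{Admissible maps}
Fix one of the two groups $G$. A map between subsets of $\Ju$ is \emph{admissible} if it is a quasisymmetric homeomorphism and, when $G=\QS^+(\Ju)$, preserves the cyclic order of the legs of every triod. Maps between pieces are required to match terminals. By \cite{AM}, a homeomorphism between plane Peano continua that preserves these cyclic orders extends to an orientation preserving homeomorphism of the sphere. For a self-map of $\Ju$ the extension preserves the basin of infinity, the only complementary domain with boundary $\Ju$. Thus $G$ is the group of admissible self-maps of $\Ju$.

When $G=\QS^+(\Ju)$, an admissible map between pieces preserves the orientation of every circle. So its action on the branches at a terminal is uniquely determined. This ensures that the gluings below respect cyclic orders.

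If $k$ is admissible on a continuum containing $t$, then
$$n(kx,kt)=\sigma(n(x,t))+O(1)$$
for a nondecreasing quasi-isometry $\sigma$ of $\N$. We call $\sigma$, taken up to bounded error, the \emph{scale function} of $k$ at $t$. Scale functions form a group under composition. By monotonicity, this group is torsion free. We write $P\approx P'$ if there is an admissible map $P\to P'$ with trivial scale functions at the terminals. For links with a given order, the map is to preserve it.

\begin{lemma}\label{L:glue}
Let $k$ be an embedding of a connected finite union of pieces with disjoint interiors, mapping each of them admissibly onto a piece. Suppose that at each common terminal the scale functions agree and, if $G=\QS^+(\Ju)$, the cyclic order of the branches is preserved. Then $k$ is admissible.
\end{lemma}

\begin{proof}
By compactness it suffices to check \eqref{E:weak} near a common terminal $t$, for triples not contained in one branch. Either $x$ and $z$ lie in different branches, or they lie in the same branch and $d(x,z)\gtrsim d(x,t)$. In both cases $d(x,z)\asymp\max\{d(x,t),d(z,t)\}$, and the same holds for the images. As $d(y,t)\lesssim d(x,z)$, the common scale function gives \eqref{E:weak}.
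\end{proof}

\subsection{Nodes and standard tiles}
A \emph{copy} of a link $A$ in a link $P$ is a sublink of $P$ that is an admissible image of $A$. It is \emph{direct} if the map preserves the order. If $A$ contains a reversed copy of itself, then every copy of $A$ contains a direct one.

A point $t$ of order $2$ is \emph{lopsided} if some link with terminal $t$ and one branch at $t$ contains no copy of any link that has $t$ in the interior of its spine. We call the first link a \emph{witness}. The \emph{nodes} are the lopsided points and the points of order at least $3$. Admissible maps between open sets send nodes to nodes.

\begin{lemma}\label{L:nodes}
There is $N$ such that every node is eventually mapped into $E_0$ or to a point of period at most $N$.
\end{lemma}

\begin{proof}
Let $t$ be a node outside $\bigcup E_n$, and let $Q_n$ be the tile of level $n$ containing it. For large $n$, different branches at $t$ lead to different terminals of $Q_n$. So $t$ is lopsided, it lies in the spine of $Q_n$, and one half of $Q_n$ is a witness. Let $N$ be twice the number of tiles of level $0$. Among any $N+1$ consecutive $Q_n$, two are related by a direct map $\psi=f^{-j}\circ f^i\colon Q_i\to Q_j$. If $\psi(t)\ne t$, then $\psi(t)$ and $\psi^{-1}(t)$ lie on opposite sides of $t$, and small links around them are copies of links around $t$. This is impossible, so $f^i(t)=f^j(t)$.
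\end{proof}

Repeat the construction of $E_0$ so as to include these periodic points. Now every node lies in some $E_n$. Let $V_n$ be the set of nodes in $E_n$. For a fixed $k$, each preliminary tile of level $n$ has a point of $V_{n+k}$ in its interior. So, after the first few levels are discarded, $V_n$ defines a tiling whose tiles are strings of boundedly many preliminary tiles. These are the \emph{standard tiles} of level $n$.

Two nodes have the same \emph{local type} if an admissible germ with trivial scale function sends one to the other. There are finitely many local types, since each node is mapped locally homeomorphically into $E_0$. A homeomorphism between standard tiles of levels $i$ and $j$ is \emph{canonical} if it is a branch of $f^{-j}\circ f^i$ on each preliminary tile and preserves the local types of the terminals. Canonical maps are admissible and restrict to canonical maps of subtiles. They multiply distances by $\lambda^{i-j}$ up to a uniform factor, and they divide the standard tiles into finitely many \emph{types}. A canonical map onto a proper subtile fixes no interior node, because it raises the level at which that node first appears.

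For a node $t$ and a branch at $t$, the standard tiles of high level containing the branch are links, and their types repeat. So one of them, $R$, has a canonical map $\varphi$ onto a proper subtile with $\varphi(t)=t$. We call $\varphi$ a \emph{contraction} of the branch.

A \emph{standard piece} of level $n$ is a piece that is a union of standard tiles of level $n$ and, if $n>0$, lies in one standard tile of level $n-1$. Up to canonical maps there are finitely many. Property $(*)$ has two consequences. First, a link whose spine meets $V_n$ exactly in its terminals is a standard tile. Second, if $P$ is a standard link, then the sides of its beads and the limbs attached to its hull are standard pieces, of higher level if $P$ is a tile. To see this, take the first level at which all their terminals are vertices.

\section{Local properties of admissible maps}\label{S:local}

Each statement in this section has a mirror image, with left and right exchanged, which we also use.

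\begin{lemma}\label{L:absorb}
Let $\psi$ be a direct canonical map of a standard tile $Q=Q[l,r]$ onto a proper subtile along it. If $v\ge\psi(r)$ lies in the spine, then $Q[l,v]\approx Q[\psi(l),v]$.
\end{lemma}

\begin{proof}
The fixed point $p$ of $\psi$ lies in the spine, and is a terminal or has order $2$. Use $\psi$ to the left of $p$ and the identity to the right.
\end{proof}

\begin{lemma}\label{L:concat}
Let $\varphi,\varphi'$ be contractions of $R,R'$ at their right terminals $t,t'$. Let $y_i=\varphi^i(y_0)$ and $y_j'=\varphi'^j(y_0')$ be interior spine points, where a direct canonical map sends a neighborhood of $y_0$ to a neighborhood of $y'_0$ and $y_0$ to $y_0'$. Suppose that $R[y_0,y_i]\approx R'[y'_0,y'_j]$ for all large $i$ and $j$. Then for every scale function $\sigma$ there is an admissible map $R[y_0,t]\to R'[y_0',t']$ whose scale function is trivial at $y_0$ and equals $\sigma$ at $t$.
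\end{lemma}

\begin{proof}
Choose $0=i_0<i_1<\cdots$ and $0=j_0<j_1<\cdots$, with large but bounded gaps, so that $n(y'_{j_s},t')=\sigma(n(y_{i_s},t))+O(1)$. Map the segment $R[y_{i_s},y_{i_{s+1}}]$ onto $R'[y'_{j_s},y'_{j_{s+1}}]$ by $\varphi'^{j_s}g\varphi^{-i_s}$, where $g$ comes from a finite list of maps given by the hypothesis. Treat the side limbs at $y_{i_s}$ in the same way, using the given canonical map.

On a bounded number of consecutive segments, the result is one of finitely many admissible maps up to rescaling. If $x$ and $z$ lie in segments with distant indices, then $d(x,z)\asymp\max\{d(x,t),d(z,t)\}$, and likewise for their images. Now \eqref{E:weak} follows as in Lemma~\ref{L:glue}.
\end{proof}

A link $A$ is \emph{rich} if it contains two disjoint copies of itself, and hence infinitely many. A spine point $w$ is \emph{approached from the right} if every $A[w,x]$ contains a copy of $A$.

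\begin{lemma}\label{L:rich}
Let $A$ be rich.

{\rm(i)} Each copy of $A$ in $A$ has an interior node that is approached from the right.

{\rm(ii)} Let $w,w'$ be interior nodes approached from the right, and let $v>w,w'$ be a spine point. For every scale function $\sigma$ there is an admissible map $A[w,v]\to A[w',v]$ whose scale function is $\sigma$ at $w$ and trivial at $v$.
\end{lemma}

\begin{proof}
(i) The points approached from at least one side form a closed set $Z$. Choose two of them in the interior of the given copy. If the spine between them is an arc contained in $Z$, take a point of order at least $3$ on it. Otherwise take the right end of a gap of $Z$ between them, where a bead with both ends in $Z$ counts as a gap. This point is approached from the right but not from the left. So it is lopsided or has order at least $3$.

(ii) Every link containing a copy of $A$ has a standard tile along it that contains a copy of $A$, since one of infinitely many disjoint copies avoids any given finite set of vertices. Consider the standard tiles that contain a copy of $A$ and have a copy in $A$. Among them choose $e=e[l,r]$ for which the set of types occurring along $e$, including its own, is minimal. Then every copy of $A$ in $e$ contains a canonical copy of $e$, and hence a direct canonical copy. Transferring the problem by an embedding of $A$, we may assume that $w,w',v$ lie in $e$.

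Fix direct canonical copies $\psi_1(e)<\psi_2(e)$ in the interior of $e$. Put $b=\psi_1(r)$ and $c=\psi_2(l)$. For disjoint direct canonical copies $\psi(e)<\psi'(e)$, Lemma~\ref{L:absorb} gives
$$e[\psi c,\psi'b]\approx e[l,\psi'b]\approx e.$$
The rest of $e[\psi c,\psi'c]$ is the $\psi'$-image of a fixed set. Hence all the links $e[\psi c,\psi'c]$ are related by $\approx$.

Take a contraction $\varphi$ of the branch to the right of $w$, and a direct canonical copy $\psi(e)$ in the interior of its domain, to the left of $v$. After passing to a power of $\varphi$, the copies $\varphi^i\psi(e)$ are disjoint. Put $y_0=\psi(c)$, and choose $y_0'$ near $w'$ in the same way. Lemma~\ref{L:concat} maps $e[w,y_0]$ onto $e[w',y_0']$ with the required scale function. The side limbs at $y_0$ and $y'_0$ correspond canonically. Finally, $e[y_0,v]\approx e[l,v]\approx e[y_0',v]$ by Lemma~\ref{L:absorb}.
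\end{proof}

A branch at a node $t$ is \emph{flexible} if, for every $\sigma$, arbitrarily small links $R[y,t]$ in this branch have admissible self-maps with scale function $\sigma$ at $t$ and trivial scale function at $y$.

\begin{lemma}\label{L:germs}
Let $\varphi$ be a contraction of $R$ at its right terminal $t$. Let $\mathcal G$ be the group of germs at $t$ of admissible maps $R[x,t]\to R[x',t]$ fixing $t$.

{\rm(i)} If some germ in $\mathcal G$ has a nontrivial scale function, then the branch is flexible.

{\rm(ii)} There is a subgroup of finite index in $\mathcal G$ such that any map with germ in this subgroup can be altered, in an arbitrarily small neighborhood of $t$, to an admissible map that is a power of $\varphi$ near $t$.
\end{lemma}

\begin{proof}
Let $y_j=\varphi^j(y_0)$, where $y_0$ is an interior spine point. Call a spine point \emph{$L$-movable} if it is moved by a direct admissible self-map of some $R[y_j,y_{j+L}]$ with trivial scale functions at the terminals. Such self-maps extend by the identity. Let $Z_L$ be the set of spine points between $y_{L+1}$ and $t$ that are not $L$-movable. Near $t$, these sets are relatively closed and $\varphi$-periodic, and they decrease with $L$.

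For $L\ge2$ they consist of nodes. Indeed, let $s$ be a spine point that is not a node. Let $A$ be a small standard tile containing $s$ whose type recurs infinitely often among such tiles. Since $s$ is not lopsided, copies of $A$ approach $s$ from both sides, and $A$ is rich. Choose interior nodes $u<s<v$ with $u$ approached from the left and $v$ from the right. Choose a direct copy $k(A)\subset A$ that misses $s$. By Lemma~\ref{L:rich}(ii), the restriction of $k$ to $A[u,v]$ and the side limbs at $u,v$ extends to a self-map of $A$ with trivial scale functions at the terminals. This map moves $s$.

\smallskip
\emph{Case 1: some $Z_L$ is empty.} Consider the group generated by the self-maps above. The infimum of the orbit of $y_j$ is fixed by this group, so it is at most $y_{L+1}$. Thus $A=R[y_0,y_{L+2}]$ contains a copy of every $R[y_0,y_j]$. For $j\ge L+2$ these links are therefore rich, and a point is approached by copies of one of them exactly when it is approached by copies of $A$.

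Let $k$ represent a germ. Choose a node $w$ near $t$ that is approached from the right; then so is $k(w)$. Take $v>w,k(w)$. Keep $k$ up to $w$, including the side limbs at $w$. Map $R[w,v]$ onto $R[k(w),v]$ by Lemma~\ref{L:rich}(ii), with the scale function of $k$ at $w$, and use the identity from $v$ on. This proves (ii) for the whole group $\mathcal G$.

Applying this to $\varphi^{-1}$ and composing with $\varphi$, we get a map that is the identity near $y_0$ and equals $\varphi$ near $t$. Its powers show that $R[y_0,y_i]\approx R[y_0,y_j]$ for all large $i,j$. The branch is flexible by Lemma~\ref{L:concat}.

\smallskip
\emph{Case 2: no $Z_L$ is empty.} The quotients $Z_L/\varphi$, $L\ge 2$, are countable compact spaces, so each has a last nonempty Cantor--Bendixson derivative, which is finite. Since the spaces decrease, their ranks stabilize, and then so do these derivatives. We obtain a $\varphi$-periodic increasing sequence $Y$ of nodes tending to $t$.

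A germ $k$ maps each $R[y_j,y_{j+L}]$ near $t$ into some $R[y_i,y_{i+L'}]$, where $L'$ does not depend on $j$. Hence $k^{-1}(Z_{L'})\subset Z_L$ near $t$. The same applies to $k^{-1}$. So $k$ preserves $Y$ near $t$ and acts on it by a shift. In particular its scale function is trivial. This completes the proof of (i), for all branches at all nodes.

For (ii), take the subgroup of germs whose shift is a multiple of the shift of $\varphi$. After composing with a power of $\varphi$, we may assume that $k$ fixes a node $s\in Y$ close to $t$. If the scale function of $k$ at $s$ is trivial, replace $k$ by the identity on $R[s,t]$. If not, then (i), applied to $k^2$, shows that the one or two branches of $R[s,t]$ at $s$ are flexible. We can then replace $k$ on $R[s,t]$ by a self-map that has the same scale function at $s$ and is the identity near $t$.
\end{proof}

We now normalize scale functions. Divide the nodes into classes under admissible germs of $\Ju$, and choose a base node in each class. For every node $t$ choose an admissible germ $\kappa_t$ from $t$ to its base node, with scale function $h_t$ depending only on the local type of $t$. A map $k$ is \emph{tame} at $t$ if $k(t)$ is a node and the scale function of $k$ at $t$ is $h_{k(t)}^{-1}\circ h_t$. Canonical maps are tame, and tame maps can be glued by Lemma~\ref{L:glue}.

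\emph{From now on, all terminals and vertices are nodes.} Two pieces are \emph{equivalent}, written $P\sim P'$, if there is an admissible map $P\to P'$ that is tame at the terminals.

\begin{lemma}\label{L:tame}
Let $k\colon P\to P'$ be an admissible map between pieces. Suppose that at each terminal $k$ is tame or extends to an admissible germ of $\Ju$. Then $k$ can be altered near the terminals to an equivalence. In particular, elements of $G$ and equivalences send each piece in their domain to an equivalent piece.
\end{lemma}

\begin{proof}
If $k$ is not tame at $t$, then $\kappa_{k(t)}k\kappa_t^{-1}$ has a nontrivial scale function. So does a power of it that fixes every branch. By Lemma~\ref{L:germs}(i), all branches at the base node are flexible, and hence so are all branches at $t$. Precompose $k$ with self-maps of small links at $t$ that correct its scale function.
\end{proof}

\section{Subdivision moves}\label{S:moves}

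A tiling is \emph{regular} if all its tiles are equivalent to standard pieces. Let $\Sigma_m$ be the set of pieces that have a regular tiling with at most $m$ tiles. By Lemmas~\ref{L:glue} and~\ref{L:tame}, it is a union of finitely many equivalence classes. Every piece lies in some $\Sigma_m$. An \emph{$m$-move} subdivides one tile into at most $m$ tiles, or does the reverse, with all tiles involved lying in $\Sigma_m$. Equivalences carry $m$-moves to $m$-moves.

We shall often \emph{refine} regular tilings. A link equivalent to a standard one can be subdivided at the spine points that correspond to the next standard vertices, and the new tiles are again equivalent to standard pieces. Repeating this, we can make any node of its spine a vertex. Refining a side of a bead as well, we can do the same for any node of its hull. Refinement uses only $m$-moves with a fixed $m$.

A \emph{chain} on a sublink of a standard link is a regular tiling with all vertices on the spine. Chains exist, because one can use the points of $V_n$ on the spine for large $n$. Call such a link \emph{good} if there is $m$ such that, on each of its sublinks, any two chains are joined by $m$-moves. Otherwise it is \emph{bad}. Beads count as good.

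\begin{lemma}\label{L:good}
All standard links are good, with a common value of $m$.
\end{lemma}

\begin{proof}
Goodness passes to sublinks and to equivalent links. If $P[x,y]$ and $P[y,z]$ are good, then so is $P[x,z]$: refine the two given chains to include $y$, and treat the two parts separately. This does not increase $m$ beyond the constant needed for refinement. Every good link is a concatenation of good standard tiles and beads. Hence one value of $m$ serves all good links, and it suffices to rule out bad standard tiles.

\smallskip
\emph{Step 1. If $P[x,y]$ is good for all nodes $y$ with $x<y<t$, then $P[x,t]$ is good.} This is clear if $P[x,t]$ ends with a bead. Otherwise we may assume that $P[x,t]=R$ is the domain of a contraction $\varphi$ at $t$. Call a link $Q=R[u,t]$ in $\Sigma_1$ \emph{$m$-reducible} if, for all large $N$, its trivial tiling is joined by $m$-moves to a chain with last link $\varphi^N(R)$. Each $Q$ is $m$-reducible for some $m$, since the passage from $\varphi^N(R)$ to $\varphi^{N+1}(R)$ is a move of fixed size.

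An equivalence that is a power of $\varphi$ near $t$ preserves $m$-reducibility. Since $\Sigma_1$ has finitely many classes, Lemma~\ref{L:germs}(ii) shows that the links $Q$ fall into finitely many classes under such equivalences. So one $m$ serves them all. Any two chains on a sublink ending at $t$ can thus be given the same last link. What remains of them are chains on a good link.

\smallskip
\emph{Step 2.} Suppose there is a bad standard tile. Choose one, $e$, for which the set of types occurring along it is minimal. Every bad sublink of $e$ has a bad standard tile along it, and so contains a canonical copy of $e$.

Call a sublink of $e$ a \emph{core} if all its initial and final segments are bad. We claim that every bad $e[x,y]$ consists of a good initial part, a core, and a good final part, where the good parts may be absent. Let $a$ be the supremum of $x$ and the nodes $z$ for which $e[x,z]$ is good. If $a$ were not a node, all small standard tiles around $a$ would be bad. Since $a$ would not be lopsided, a link equivalent to one of them would lie between $x$ and $a$, which is impossible. So $a$ is a node, and $e[x,a]$ is good by Step~1. Every $e[a,z]$ is then bad. The symmetric argument at $y$ proves the claim, and the decomposition is unique.

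It follows that $e$ is rich, and that the terminals of a core are approached by copies of $e$ from within the core. We can move any two cores into the interior of $e$ by a canonical map and apply Lemma~\ref{L:rich}(ii) at one end and then at the other. Hence \emph{all cores are equivalent}.

A \emph{gap} is a good $e[b,a]$ such that a core ends at $b$ and a core begins at $a$. Gaps form finitely many classes. Indeed, take the smallest standard tile along $e$ that has $b$ and $a$ in its interior. The gap contains a vertex of the next level, and it is the maximal good segment containing that vertex. Up to canonical maps this leaves finitely many possibilities.

Now take a chain on a bad sublink $P$ of $e$. Replace each bad link in it by its core and chains on its two good parts. These moves have bounded size, because $\Sigma_1$ has finitely many classes. Two consecutive cores now either touch or are separated by a gap carrying a chain. Since the gap is good, we can replace that chain by one with boundedly many tiles. One more bounded move merges the two cores and everything between them into a single core. Repeating this, we arrive at the core of $P$ together with chains on the two good parts of $P$. Any two such tilings are joined by bounded moves. So $e$ is good, a contradiction.
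\end{proof}

\begin{lemma}\label{L:moves}
There is $m$ such that every regular tiling of a standard piece is joined to the trivial tiling by $m$-moves.
\end{lemma}

\begin{proof}
Let $Q$ be a standard piece of level $n$, let $S$ be its standard tiling of level $n+1$, and let $T$ be a regular tiling of $Q$. Write $H(T)$ for the union of the vertices of $T$ and the hulls of its links. It contains every arc in $Q$ that joins two of its points, and refinement does not change it. Choose $N$ so that $H(T)$ lies in the corresponding set for the standard tiling of level $N$. We use induction on $N-n$. The size of the moves will not depend on $N$.

The components of $Q\setminus H(S)$ are interiors of standard limbs of level greater than $n$. Only finitely many meet $H(T)$, and none does if $N\le n+1$. Make their roots vertices of $T$, and use the induction hypothesis to turn each of these limbs into a single tile. Now $T$ is regular and $H(T)\subset H(S)$. Refine $T$ to include all vertices of $S$ that lie in $H(T)$.

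Let $R=R[l,r]$ be a link of $S$ with a vertex of $T$ in its interior. If $l$ and $r$ both lie in $H(T)$, then by $(*)$ and Lemma~\ref{L:good} we can merge first the subdivided sides of beads, and then all of $R$.

Otherwise we may assume that $l\in H(T)$ and $r\notin H(T)$. Then $R$ is not circular. For a spine point $z<r$ let $L(z)$ be the limb at $z$ that contains $r$. It lies in $Q$. Let $x$ be the last spine point of $R$ in $H(T)$, and make it a vertex. Then $L(x)$ is a tile of $T$, so $L(x)\in\Sigma_1$. Let $R=R_0\supset\dots\supset R_k$ be the standard tiles of successive levels that have $x$ in their interior. Let $l_i$ be the left terminal of $R_i$, and put $l_{k+1}=x$. As above, we can change $T$ on $R[l,x]$ to the chain with vertices $l_i$.

The limb $L(l_i)$ consists of $L(l_{i+1})$ and boundedly many standard pieces. If there is a direct canonical map $R_i\to R_j$ with $i<j$, then $L(l_i)\sim L(l_j)$ by Lemma~\ref{L:absorb}. Starting from $i$, alternately jump to the last such $j$, if there is one, and advance by one. We reach $k+1$ after boundedly many advances, since there are finitely many types. Thus all the $L(l_i)$ lie in one fixed $\Sigma_{m'}$. We can therefore form $L(l_k),\dots,L(l_0)$ successively by bounded moves.

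After this has been done for every $R$, all vertices belong to $S$ and all tiles lie in $\Sigma_{m'}$. One last bounded move gives the trivial tiling.
\end{proof}

\section{A Thompson-like group acting on $\Ju$}\label{S:group}

Fix $m$ as in Lemma~\ref{L:moves}. We take it at least as large as the order of every point and the number of tiles into which a standard tile splits at the next level. Any larger $m$ will also do. Choose a finite set of \emph{models} in $\Sigma_m$ that represents all its classes and includes a standard tile of each type.

A \emph{marked tiling} is a tiling together with an admissible map from a model onto each tile. It is \emph{tame} if these maps are equivalences. Two marked tilings are \emph{congruent} if an admissible map carries one to the other, markings included. By Lemma~\ref{L:glue}, tame marked tilings with a bounded number of tiles form finitely many congruence classes.

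For each model $M$, consider its tame marked tilings with at most $m$ tiles, up to congruences that fix the terminals. Choose finitely many \emph{rules} representing all these classes. Include among the rules the canonical self-maps and the canonically marked subdivisions of the standard models.

An \emph{expansion} replaces a marked tile $\mu\colon M\to Q$ by the marked tiles $\mu\circ\nu$, where $\nu$ runs through the markings in a rule for $M$. A \emph{reduction} is the reverse operation. Both commute with admissible maps. Let $T_n$ be the standard tiling of $\Ju$ of level $n$, marked canonically. Let $\mathcal T$ be the set of marked tilings that can be reached from $T_0$ by expansions and reductions. It contains every canonically marked tiling of $\Ju$ by standard tiles. We define
$$\Gamma=\{g\in G:\ gT_0\in\mathcal T\}.$$
This is the stabilizer of $\mathcal T$, and $g\in\Gamma$ as soon as $g$ sends one member of $\mathcal T$ to another.

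Let $\Phi$ consist of the markings in $T_0$ and in the rules. By induction on the number of operations, each marking in a member of $\mathcal T$ is piecewise a composition of members of $\Phi$ and their inverses. So $\Gamma$ satisfies Theorem~\ref{T:main}(i).

\begin{lemma}\label{L:lift}
{\rm(i)} Suppose that the underlying tilings of two tame marked tilings of a piece are joined by $m$-moves. Then expansions and reductions transform the first into the image of the second under a self-equivalence that fixes the terminals.

{\rm(ii)} Every member of $\mathcal T$ is congruent to a tame marked tiling.
\end{lemma}

\begin{proof}
(i) Suppose that at most $m$ tamely marked tiles form a tile $Q$ with tame marking $\mu$. Their pullback by $\mu$ is the image of a rule under a self-equivalence $a$ of the model. Hence they reduce to the marked tile $\mu a$. This differs from $\mu$ by the map $\mu a\mu^{-1}$, extended by the identity outside $Q$. The case of one tile accounts for changes of marking. Now use induction on the number of moves.

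(ii) A reduction of a tame marked tiling is tame. After an expansion of a tamely marked tile $Q$, alter the new markings by Lemma~\ref{L:tame}. By Lemma~\ref{L:glue}, the altered markings differ from the original ones by a self-equivalence of $Q$, which extends by the identity.
\end{proof}

\section{Proof of Theorem~\ref{T:main}: density}

Let $\xi\in G$ be an $\eta$-quasisymmetry. In this section constants depend only on $\eta$ and the choices made above, and not on $n$. For a standard tile $P$ of level $n$, choose an integer $k(P)\ge0$ with $\diam\xi(P)\asymp\lambda^{-k(P)}$.

\begin{lemma}\label{L:level}
The terminals of $\xi(P)$ lie in $V_{k(P)+C}$.
\end{lemma}

\begin{proof}
Since there are finitely many types, there is $C_0$ with the following property. At each $t\in V_n$, the standard tiles of level $n+C_0$ are links, one for each branch, and one of them is a witness if $t$ is lopsided. Let $t$ be a terminal of $P$. By quasisymmetry, the images of the other terminals of these links are at distance $\gtrsim\lambda^{-k(P)}$ from the node $t'=\xi(t)$.

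Let $Q$ be a standard tile with $t'$ in its interior, of level at least $k(P)+C_1$. If $C_1$ is large, $Q$ misses those images. So different branches at $t'$ lead to different terminals of $Q$. Hence $t'$ is lopsided, it lies in the spine of $Q$, and one half of $Q$ is a witness. As in Lemma~\ref{L:nodes}, a direct canonical map between two such tiles would fix $t'$. This is impossible because $t'$ is a node. So there are boundedly many such tiles.
\end{proof}

Thus $\xi(P)$ is a union of boundedly many standard tiles of level $k(P)+C$. Mark them canonically. As $P$, $n$ and $\xi$ vary, these marked tilings fall into finitely many congruence classes. The congruences are piecewise canonical, so they are similarities up to a uniform factor.

Let $\mu_P\colon M\to P$ be the marking of $P$ in $T_n$. By Lemma~\ref{L:tame}, $\xi(P)\sim M$, with the terminals matched as by $\xi\mu_P$. By Lemmas~\ref{L:moves} and~\ref{L:lift}(i), expansions and reductions transform the marked tiling of $\xi(P)$ into a single tame marked tile $\gamma_P\colon M\to\xi(P)$ with that matching of terminals. Make one such choice for each congruence class, model and matching, and transport it by the congruences. Define
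$$\tau_n=\gamma_P\circ\mu_P^{-1}\quad\text{on each standard tile $P$ of level $n$.}$$
By Lemma~\ref{L:glue}, $\tau_n\in G$. By construction, $\tau_nT_n$ can be reached from a canonically marked tiling by standard tiles. Hence $\tau_n\in\Gamma$. Since $\tau_n(P)=\xi(P)$ for all $P$, the maps $\tau_n$ converge uniformly to $\xi$.

It remains to verify \eqref{E:weak} with a uniform constant. Call the union of the tiles of level $n$ at a vertex a \emph{star}. The numbers $k(P)$ for the tiles of a star differ by a bounded amount. So on a star, up to uniform quasi-similarities in source and target, $\tau_n$ is one of finitely many quasisymmetric maps. Let $d(x,y)\le d(x,z)=r$. If $r\le c\lambda^{-n}$ for a small constant $c$, the three points lie in one star and we are done.

Otherwise put $D=\diam\xi(B(x,r))$. The tiles containing $x$ and $y$ lie in $B(x,Cr)$, so $d(\tau_nx,\tau_ny)\lesssim D$. Suppose that $x$ and $z$ lie in disjoint tiles $P,P'$. Then $d(P,P')\asymp r$, and
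$$d(\tau_nx,\tau_nz)\ge d(\xi P,\xi P')\gtrsim D$$
by the quasisymmetry of $\xi$. If instead $x$ and $z$ lie in one star, then $r\asymp\lambda^{-n}$, and the estimate on stars gives the same lower bound. This proves that $\Gamma$ is quantitatively dense.\qed

\section{Proof of Theorem~\ref{T:main}: finite generation}

Assume now that $f$ is hyperbolic and that all its critical values are periodic.

\begin{lemma}\label{L:homog}
Limbs and circular links form finitely many equivalence classes.
\end{lemma}

\begin{proof}
There are finitely many local types, so it suffices to count classes under $\approx$.

An \emph{$n$-circle} is a circle $C$ for which $f^n(C)$ is periodic. Two points lie in the same \emph{$n$-region} if they are joined by an arc that meets each $n$-circle in at most one point. The complement of an $n$-region consists of finitely many limbs, each beginning with an $n$-circle that touches the region. A $0$-region has a simply connected neighborhood free of postcritical points. Therefore $f^n$ maps each $n$-region homeomorphically onto a $0$-region. Being a local homeomorphism of $\Ju$, it also matches the circles that touch the two regions. This is where the hypothesis is used.

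The \emph{bush} $B(C,z)$ at $z\in C$ is the union of $z$ and the limbs at $z$ that do not contain $C$. Let $C$ be an $n$-circle. We call $B(f^nC,f^nz)$ the \emph{$n$-image} of this bush. The bush is \emph{$n$-large} if it contains an $n$-circle. There are finitely many $n$-large bushes, and they are those whose $n$-image is $0$-large. Every other bush on $C$ is an $n$-region and is mapped homeomorphically onto its $n$-image.

\smallskip
\emph{Step 1. Circular links without large bushes.} Along each periodic circle choose a standard tile $e$ with a minimal set of types. Every sublink of $e$ contains a copy of $e$. By Lemma~\ref{L:rich}(ii), all sublinks in the interior of $e$ are related by $\approx$. Now consider a circular link on an $n$-circle with no $n$-large bush in its interior. For suitable large $a$, a branch of $f^{-a}\circ f^n$, continued along the spine, maps it homeomorphically onto such a sublink. So any two such links over the same periodic circle, both oriented counterclockwise, are related by $\approx$.

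\smallskip
\emph{Step 2. Each bush on an $n$-circle has an admissible map onto its $n$-image, which at the root has trivial scale function and acts on the branches as $f^n$ does.} Choose a large multiple $N$ of the periods of the circles. For each $0$-large bush $B(C_0,y)$, the point $y$ then has an $f^N$-preimage on $C_0$ whose bush is not $0$-large. Call this bush \emph{auxiliary}. It is $N$-large, with $N$-image $B(C_0,y)$. All its pullbacks are univalent, and their roots are dense in every circle that is eventually mapped to $C_0$.

Let $\mathcal B$ be the finite set of pairs $(B,j)$ such that $j\in\{0,n,N\}$ and $B$ is $j$-large. We construct simultaneously maps $B\to B'$ for all members $(B,j)$ and $(B',j')$ with the same image.

Map the $j$-region at the root of $B$ onto the $j'$-region at the root of $B'$ by $f^{-j'}\circ f^j$. This pairs each $j$-circle $C\subset B$ touching the region with a $j'$-circle $C'\subset B'$. Match finitely many points of $C$ with points of $C'$, in the same cyclic order, as follows. The two touching points correspond. Every other root of a $j$-large bush on $C$ corresponds to the root of a proper pullback of the auxiliary bush with the same image. The roots of $j'$-large bushes on $C'$ are treated symmetrically. Map the circular links between consecutive matched points by Step~1.

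What remains are finitely many pairs of smaller bushes, which we call the first generation. Each pair consists of univalent pullbacks, possibly trivial, of two members of $\mathcal B$ with the same image. Continue recursively, always making the same choices for the same pair of members. On either side, a step passes to a proper pullback or lowers the number of $j$-circles. So the diameters in successive generations tend to zero, and the limit maps are homeomorphisms.

Each of these finitely many maps is admissible off the second generation bushes, by Lemma~\ref{L:glue}. To check \eqref{E:weak}, take the smallest bush of the recursion that contains $x,y,z$, and rescale both sides to members of $\mathcal B$. If $d(x,z)$ is now small, the triple avoids the second generation, since it lies in no single bush of the first. If $d(x,z)$ is not small, \eqref{E:weak} follows from the uniform continuity of the finitely many inverse maps. Taking $j=n$ and $j'=0$ completes Step~2.

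\smallskip
\emph{Step 3.} Using Step~2 on the finitely many large bushes, we can apply Step~1 to any circular link. So circular links form finitely many classes. So do bushes, by Step~2, since every node eventually lands in a fixed finite set. A limb that begins with a circle consists of two circular links and a bush, so these limbs form finitely many classes. Finally, let $L$ be any limb, and choose $n$ so that $f^n$ sends its root into $E_0$. The part of $L$ in the $n$-region of the root is a univalent pullback of one of finitely many sets. The rest of $L$ consists of limbs that begin with circles, attached at corresponding points. Lemma~\ref{L:glue} finishes the proof.
\end{proof}

In Section~\ref{S:group}, take $m$ so large that all limbs and circular links lie in $\Sigma_m$. View $\mathcal T$ as a connected, locally finite graph whose edges are expansions and reductions. Let $|T|$ be the number of vertices of the tiling $T$. Choose $N\ge\max\{4m,|T_0|\}$, and let $\mathcal T'$ be the subgraph spanned by the tilings with $|T|\le2N$. The group $\Gamma$ acts freely on the vertices of $\mathcal T'$, with finitely many orbits by Lemma~\ref{L:lift}(ii). So $\Gamma$ is finitely generated once we know that $\mathcal T'$ is connected.

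A \emph{pruning} is a reduction that deletes exactly one vertex. We claim that if a connected family of tiles of $T$ does not contain all the vertices, then some pruning involves no tile of the family.

The vertices and links of $T$ form a graph whose blocks are single edges and cycles. The family spans a connected subgraph $W$. There is a vertex outside $W$ that lies in only one block. Indeed, if some block shares no edge with $W$, take a farthest such block, and in it a vertex other than the one nearest to $W$. If there is no such block, any vertex outside $W$ will do. The tiles at the chosen vertex together form a limb or a circular link, which lies in $\Sigma_m$. By Lemma~\ref{L:lift}(ii) and the choice of rules, a reduction merges them. This proves the claim.

Prune $T$ until it lies in $\mathcal T'$, and let $[T]$ be the component of $\mathcal T'$ that is reached. We show by induction on $|T|$ that $[T]$ is well defined. Two first prunings with no common tile commute, so they lead to the same component. If they have a common tile, the claim gives a third pruning that commutes with both.

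Next let $T$ and $T'$ be adjacent in $\mathcal T$. If both lie in $\mathcal T'$, then $[T]=[T']$. Otherwise both have more than $N$ vertices, and the claim gives a pruning that commutes with the operation relating them. By induction, again $[T]=[T']$. Since $\mathcal T$ is connected, so is $\mathcal T'$. This completes the proof of Theorem~\ref{T:main}.\qed

\section{Proof of Theorem~\ref{T:example}}

\subsection{The polynomial}
We use Poirier's realization theorem \cite{Po}. An abstract Hubbard tree is a finite tree with a map of vertices that separates the ends of each edge, local degrees $\delta$, and angles between the edges at each vertex. The map multiplies angles by $\delta$. \emph{Julia vertices} are those that never land in a cycle containing a vertex with $\delta>1$, and the edges at a periodic Julia vertex are equally spaced. Such a tree is realized by a postcritically finite polynomial of degree $1+\sum(\delta-1)$ if and only if any two adjacent Julia vertices have nonadjacent images under some iterate.

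Take a segment with vertices
$$W_1,\ W_2,\ W_3,\ A,\ B,\ C,\ U,\ t,\ Z_0,\ Z_1$$
in this order, and join $A$ to a new vertex $V$. In the middle of each edge from $X$ to $Y$ that does not end at $t$, insert a vertex $XY$. Finally, join $W_2W_3$ to a new vertex $W_4$. Call this tree $H$. Let $t$ and the $W_i$ be fixed, and let
$$U\mapsto V\mapsto W_1,\qquad C\mapsto A\mapsto W_2,\qquad B\mapsto W_3,\qquad Z_0\leftrightarrow Z_1 .$$
Send $XY$ to the vertex between the images of $X$ and $Y$.

Put $\delta=3$ at $W_2$, $\delta=2$ at $W_1,W_3,W_4,A,U,Z_0$, and $\delta=1$ elsewhere. The angles are $1/2$ at $W_2,W_3,U,Z_0$. At $A$, the edges toward $W_3,V,B$ have arguments $0,1/4,1/2$. The edges at periodic Julia vertices are equally spaced, and the remaining angles are obtained by pulling back. No two Julia vertices are adjacent, so $H$ is realized by a polynomial of degree $9$.

For this polynomial $U$ has nine simple preimages. Two of them, $U_1$ and $U_1'$, are the ends of the two lifts of $[V,U]$ that start at $U$. Enlarge $H$ to the tree spanned by $H$ and all nine preimages. At the other seven, raise $\delta$ to $2$ and halve the angles. No vertex maps to these seven, and the vertex dynamics is unchanged, so Poirier's theorem applies again. It gives our hyperbolic polynomial $f$ of degree $16$. The preimages of $U$ under $f$ are $U_1$, $U_1'$ and the seven new critical points. The postcritical set consists of $U,V,Z_0,Z_1$ and the $W_i$, and it spans $H$.

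We name each circle after its center. The circles $X$ and $Y$ touch at $XY$. The edges $[U,t]$ and $[Z_0,t]$ run through infinite sequences of touching circles that converge to $t$, and $t$ lies on no circle. The trees $f^{-n}(H)$ are connected and eventually contain any given Fatou center. Hence every cut point of $\Ju$ eventually lands in $H$, and every limb at a fixed vertex of $H$ meets $H$ beyond its root. In particular, the iterated preimages of $t$ are exactly the cut points that lie on no circle. Homeomorphisms of $\Ju$ preserve this set.

\subsection{An invariant tree of circles}
The \emph{color} of a point is the number of circles through it. Colors are preserved by $f$ and by homeomorphisms. A \emph{path} is a sequence of circles in which consecutive ones are distinct and touch. It is \emph{reduced} if consecutive contact points are distinct. Two circles are joined by at most one reduced path. The image of a reduced path under $f$ can fail to be reduced only at the image of a critical circle.

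The path $\pi_0=(V,A,B,C,U)$ has contact colors $2332$. The reduced ray $\rho$ from $V$ to $t$ consists of $\pi_0$ and its successive pullbacks. In contrast, every reduced path from a periodic circle to $U$ contains $(W_3,A,B,C)$, which has colors $333$.

Let $\Omega$ be the set of circles $D$ with $f^k(D)=U$ for some $k\ge0$. We call $k$ the \emph{depth} of $D$.

\begin{lemma}\label{L:paths}
Let $\pi$ be a reduced path joining distinct circles of $\Omega$ of depths $k\le k'$. Suppose that it contains no other circle of $\Omega$ and that its colors do not contain $333$. Then $k'=k+1$ and $f^{k+1}(\pi)=\pi_0$.
\end{lemma}

\begin{proof}
Every critical circle outside $\Omega$ has a periodic image. So $f^{k'}(\pi)$ is reduced except possibly at periodic circles, and it ends at $U$. If it contained a periodic circle, its part from the last such circle onward would contain $333$. Hence it contains none and is reduced. Its first circle is then neither $U$ nor periodic, so it is $V$.
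\end{proof}

The set $\Omega$ has a topological description. Consider bi-infinite reduced paths with periodic colors $\cdots2332\,2332\cdots$ that converge in both directions to iterated preimages of $t$. We claim that $\Omega$ consists of the circles that lie between two contacts of color $2$ on such a path. The two lifts of $\rho$ starting at $U$ form one such path, and its lifts account for all of $\Omega$. Conversely, both tails of any such path are pullbacks of tails of $\rho$. They therefore contain circles of $\Omega$ in the stated position, and by Lemma~\ref{L:paths} every fourth circle between these lies in $\Omega$.

Join two circles of $\Omega$ by an \emph{edge} if they are connected by a reduced path with colors $2332$. Homeomorphisms of $\Ju$ act on the resulting graph. By Lemma~\ref{L:paths}, the edges from a circle $D$ of depth $k$ to deeper circles are the lifts of $\pi_0$ by $f^{k+1}$ that start at $D$. Since $A,B,C$ are not postcritical, their number is the degree of $f^{k+1}$ on $D$.

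Thus $U$ has two neighbors. Let $k\ge1$. If $f^{k-1}(D)$ is $U_1$ or $U_1'$, then $D$ has two deeper neighbors and one of depth $k-1$. Otherwise $D$ has four deeper neighbors. It follows that \emph{every homeomorphism of $\Ju$ preserves the circle $U$}, and that the component of $U$ in the graph is a binary tree rooted at $U$.

The map $f$ sends the last contact point of $\pi_0$ to the first. So at each vertex of this tree other than $U$, one of the two outgoing edges starts at the contact point where the incoming edge ends. Hence each edge, directed away from $U$, extends to a unique reduced ray made of such edges. This ray is a lift of $\rho$ and converges to an iterated preimage of $t$. Let $E$ be the set of these limits. Different edges of the same depth give different limits, so $E$ is infinite. Every homeomorphism permutes the finitely many edges of each depth. Therefore $E$ is a union of infinitely many finite orbits of the homeomorphism group of $\Ju$.

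\subsection{Infinitely many translation numbers}
For $x\in E$, the limb at $x$ that does not contain $U$ begins with a sequence of touching circles converging to $x$. Number them by consecutive integers. A homeomorphism $h$ maps a tail of this sequence to a tail of the sequence at $h(x)$, shifting the numbers by a constant. For a finite orbit $O\subset E$, let $\nu_O(h)$ be the sum of these shifts over $x\in O$. Then $\nu_O$ is a homomorphism to $\Z$. Its kernel is open, because a homeomorphism close to the identity fixes the points of $O$ and preserves each of any given finitely many circles.

Let $\Lambda$ be the limb at $t$ that contains $Z_0$. The only critical circle whose orbit meets $\Lambda$ after the first step is $Z_0$. So the component of $\Ju\setminus f^{-1}(t)$ containing $Z_0$ double covers the interior of $\Lambda$. Its closure is a link $P=P[t,t']$, with a deck involution $\iota$. Put $\alpha=Z_0Z_1$ and $\alpha'=\iota(\alpha)$, so that $t<\alpha'<\alpha<t'$. The map $f$ sends each of $P[t,\alpha']$ and $P[\alpha,t']$ homeomorphically onto $P[t,\alpha]$. Define $s\colon P\to P$ by
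$$s=f\ \text{ on }P[t,\alpha'],\qquad s=(f|_{P[\alpha,t']})^{-1}\circ\iota\ \text{ on }P[\alpha',t'].$$
Like the shift of the basilica in \cite{LM}, it moves each bead of $P$ to the next one.

Let $x\in E$, and let $k$ be minimal with $f^k(x)=t$. The orbit of $x$ avoids the interior of $\Lambda$, since it lies in the closure of the forward invariant family of circles joined to $U$ by paths. So the pullbacks of $\Lambda$ along this orbit avoid $Z_0$, and there is a branch $g$ of $f^{-k}$ on $\Lambda$ with $g(t)=x$. Let $s_x$ equal $gsg^{-1}$ on $g(P)$ and the identity elsewhere. By Lemma~\ref{L:glue}, $s_x\in\QS^+(\Ju)$. We have $\nu_O(s_x)=\pm1$ if $x\in O$, and $\nu_O(s_x)=0$ otherwise.

Consequently, for each $r$, any group of homeomorphisms of $\Ju$ that contains $\QS^+(\Ju)$ maps onto $\Z^r$ with open kernel. A dense subgroup then maps onto $\Z^r$ as well, for every $r$, so it is not finitely generated.\qed

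\end{document}
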